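\documentclass[english,a4paper,12pt]{article}
\usepackage{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\ord{\operatorname{ord}}
\def\Nb{\overline{N}}
\def\eps{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{ex}[theo]{Example}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\def\pr{{\it Proof. }}

\begin{document}

\title{Shared values force differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that a meromorphic function which satisfies a nontrivial algebraic differential equation merely at its $a$-points, for five values $a$, satisfies one in the whole plane. Three values suffice under a simple extra condition, and both numbers are sharp. This follows from a general bound: for coprime differential polynomials $A$ and $B$ of any order and degree, the reduced counting function of the common zeros of $A[f]$ and $B[f]$ is at most $(2+\eps)T(r,f)+S(r,f)$, unless $f$ solves one fixed differential equation. We also obtain a second main theorem for arbitrary differential polynomials.
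\end{abstract}

\section{Introduction}

For meromorphic functions $f$ and $g$ on $\C$ one writes $f=a\Rightarrow g=b$ if every $a$-point of $f$ is a $b$-point of $g$. If $f=a\Leftrightarrow g=a$, the value $a$ is called a shared value. Multiplicities are ignored here. We use the standard notation of Nevanlinna theory \cite{Ha}. In particular, $S(r,f)$ stands for any term that is $o(T(r,f))$ outside a set of finite measure.

The classical result for the pair $f$, $f'$ is due to Mues and Steinmetz and to Gundersen.
\\ \\
{\bf Theorem A.} \cite[Satz 2]{MuSt}, \cite[Theorem 3]{Gu} {\it
A nonconstant meromorphic function that shares three finite values with its derivative satisfies $f'\equiv f$.}
\\ \\
Sauer and Schweizer studied what remains true when only implications are assumed.
\\ \\
{\bf Theorem B.} \cite[Theorems 1.2 and 1.3]{SaSch2} {\it
Let $f$ be a nonconstant meromorphic function. If $f=a\Rightarrow f'=a$ holds for five finite values $a$, or for three in case $f$ is entire, then $f'\equiv f$.}
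\\ \\
{\bf Theorem C.} \cite[Theorem 1.1]{SaSch1} {\it
Let $a\neq b$ be nonzero. A nonconstant entire function with $f=a\Rightarrow f'=a$ and $f'=b\Rightarrow f=b$ is either linear or belongs to one of three explicit families of polynomials in an exponential ${\rm e}^{\lambda z}$.}
\\ \\
In each case, conditions on a discrete set force a differential equation in the whole plane. For Theorem C this equation says that
$$\frac{f''(f'-f)}{(f-a)(f'-b)}$$
is constant, and the classification starts from there. Auxiliary functions like this one have to be found anew for every problem. They typically stop working when $f$ is allowed to have poles, when $f'$ is replaced by a nonlinear differential polynomial, or when values are replaced by finite sets. This leads to a general question: {\it how many conditions of this type force a differential equation?} We will see that there is a sharp answer, and that it does not depend on the orders and degrees of the conditions.

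Let $K$ be a field of meromorphic functions on $\C$ that contains the constants and is closed under differentiation. We call a nonconstant meromorphic function $f$ {\it admissible} if $T(r,a)=S(r,f)$ for every $a\in K$. In the main case $K=\C$ this is no restriction. A {\it differential polynomial} is an element $A$ of $K[y_0,y_1,\ldots]$, and $A[f]=A(f,f',\ldots)$. A {\it system} is a finite subset $\cal A$ of some ring $K[y_0,\ldots,y_k]$. It has {\it codimension at least $c$} if every prime ideal containing it has height at least $c$. For example, two coprime polynomials form a system of codimension at least $2$. An {\it $\cal A$-point} of $f$ is a point, not a pole of $f$, at which all $A[f]$ with $A\in\cal A$ vanish. The counting function of these points, each counted once, is denoted by $\Nb(r,{\cal A},f)$.

\begin{theo} \label{main} {\rm (Main Theorem)} \\
Let $\cal A$ be a system of codimension at least $c\geq 2$, and let $\eps>0$. There is a nonzero differential polynomial $Q$ such that every admissible $f$ satisfies $Q[f]\equiv 0$ or
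$$(c-1)\,\Nb(r,{\cal A},f)\leq T(r,f)+\Nb(r,f)+\eps T(r,f)+S(r,f).$$
\end{theo}

The first main theorem only gives a bound that grows with the orders and degrees of the polynomials in $\cal A$. The bound above is independent of $\cal A$. For $c=2$ it is best possible, and the exceptional equation cannot be omitted (Examples \ref{sharp} and \ref{necessary}). From a refined form of the inequality we obtain the following counterpart of Theorems A and B for arbitrary conditions.

\begin{theo} \label{values}
Let $a_1,\ldots,a_q\in K$ be distinct, and for each $j$ let $B_j$ be a differential polynomial that is not divisible by $y_0-a_j$. Put $\theta_j=1$ if $B_j[a_j]\not\equiv 0$, and $\theta_j=\frac12$ otherwise. If $\theta_1+\cdots+\theta_q>2$, then all admissible $f$ with
$$f=a_j\ \Rightarrow\ B_j[f]=0\qquad (j=1,\ldots,q)$$
satisfy one and the same equation $Q[f]\equiv 0$, where $Q$ is a nonzero differential polynomial. For entire $f$ it is enough that $\theta_1+\cdots+\theta_q>1$.
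\end{theo}

So five values always suffice, and three suffice if no $a_j$ satisfies its own condition. For entire functions the numbers are three and two. None of these four numbers can be lowered. The next theorem covers the problem of Theorem C, now with poles, higher derivatives and finite sets allowed.

\begin{theo} \label{mixed}
Each of the following problems has the property that all its nonconstant meromorphic solutions satisfy one nontrivial algebraic differential equation with constant coefficients.
\begin{itemize}
\item[(i)] $f=a\Rightarrow f^{(k)}\in S_a$ and $f^{(k)}=b\Rightarrow f\in S_b$, where $k\geq 1$, $a,b\in\C$, $b\neq 0$, and $S_a,S_b\subset\C$ are finite sets with $b\notin S_a$.
\item[(ii)] $f$, $f^{(j)}$ and $f^{(k)}$ share the finite value $a\neq 0$, where $0<j<k$.
\end{itemize}
\end{theo}

Versions of (ii) in which multiplicities are counted were solved in \cite{JaMuVo} for $(j,k)=(1,2)$ and in \cite{ChFa} for entire functions.

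Our method also extends the second main theorem. If $y_k$ is the highest variable that occurs in $P$, then $\sigma_P=\partial P/\partial y_k$ is called the {\it separant} of $P$.

\begin{theo} \label{smt}
Let $P\notin K$ be a differential polynomial and let $\eps>0$. There is a nonzero differential polynomial $Q$ such that every admissible $f$ satisfies $Q[f]\equiv 0$ or
$$T\Bigl(r,\frac{P[f]}{\sigma_P[f]}\Bigr)\leq \Nb\Bigl(r,\frac{\sigma_P[f]}{P[f]}\Bigr)+T(r,f)+\Nb(r,f)+\eps T(r,f)+S(r,f).$$
\end{theo}

For $P=(y_0-a_1)\cdots(y_0-a_q)$ this is the inequality of Nevanlinna, which Yamanoi \cite{Ya1} extended to small functions $a_j$ without any exceptional equation.

The idea behind our construction of $Q$ comes from the theory of jet differentials. Green and Griffiths \cite{GrGr} found that jets of order $n$ produce a gain of size $\log n$. Demailly \cite{De} interpreted this probabilistically and proved that entire curves in varieties of general type satisfy algebraic differential equations. Our Lemma \ref{count} is an elementary form of his concentration estimate. That common zeros should be controlled by a second main theorem on blow-ups is predicted by Vojta's conjectures, see \cite{Si}. The recent preprints \cite{Surf1} and \cite{Surf2} treat entire curves on surfaces, which corresponds to two functions at a time. Here we have to deal with all derivatives of one function at once. The proofs use none of these results, only Jensen's formula, the lemma on the logarithmic derivative and elementary algebra.

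Here is an outline. In Section \ref{secaux} we construct, by counting dimensions, a differential polynomial that is almost homogeneous in finitely many coordinate systems simultaneously. In Section \ref{secsep} we apply Jensen's formula to it. The result says roughly that a rational expression in $f,f',\ldots$ can only seldom be bounded while its separant is large. In Section \ref{seczeros} we show that this does happen at every $\cal A$-point. Section \ref{secend} combines the two facts, and Section \ref{secshared} contains the applications and examples.

The equations we obtain have very high order. We do not solve them, so we do not get explicit lists of solutions as in Theorem C.

\section{Notation and basic facts}

Let $F_k=K(y_0,\ldots,y_k)$, and let $F$ be the union of these fields. We extend differentiation from $K$ to $F$ by $y_j'=y_{j+1}$. The {\it order} of $\phi\in F\setminus K$ is the smallest $k$ with $\phi\in F_k$, and its {\it separant} is $\sigma_\phi=\partial\phi/\partial y_k\neq 0$. By the chain rule
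\begin{equation} \label{chain}
\phi'=\sigma_\phi\, y_{k+1}+R\quad\text{with } R\in F_k.
\end{equation}
Hence all derivatives of $\phi$ have the same separant as $\phi$.

\begin{defi} \rm
A statement holds {\it for almost all} $f$ if there is a nonzero differential polynomial $Q$, depending on the given data but not on $f$, such that it holds for all admissible $f$ with $Q[f]\not\equiv 0$.
\end{defi}

Finitely many such statements hold simultaneously for almost all $f$, since we can multiply the polynomials $Q$. In each proof we substitute $f$ into only finitely many nonzero elements $\phi\in F$, and they do not depend on $f$. We always include their numerators and denominators as factors of $Q$. Then each $\phi[f]$ is defined and not identically zero, and substitution respects sums, products and derivatives. When $f$ is fixed we often write $\phi$ for $\phi[f]$.

From $T(r,f^{(j)})\leq (j+1)T(r,f)+S(r,f)$ and the lemma on the logarithmic derivative we get
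\begin{equation} \label{basic}
T(r,\phi)\leq C_\phi\, T(r,f)+S(r,f),\qquad m\bigl(r,\phi^{(i)}/\phi\bigr)=S(r,f),
\end{equation}
where the constant $C_\phi$ does not depend on $f$.

It is convenient to treat proximity and counting functions together. For $r>1$ let $\mu_r$ be the following measure on $\{|v|\leq r\}$. On the circle it is normalized arc length. Every point $v\neq 0$ of the open disk has mass $\log(r/|v|)$, and $0$ has mass $\log r$. For a meromorphic function $g\not\equiv 0$ we put
$$|g|_v=|g(v)|\ \text{ if } |v|=r,\qquad |g|_v=\exp(-\ord_v g)\ \text{ if } |v|<r.$$
Here $\ord_v g$ is positive at zeros and negative at poles. All functions that we integrate vanish at all but finitely many points of the open disk. The definition of the characteristic and Jensen's formula now read
\begin{equation} \label{jensen}
\int\log^+|g|_v\,d\mu_r=T(r,g),\qquad \int\log|g|_v\,d\mu_r=O(1).
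\end{equation}

\section{An auxiliary differential polynomial} \label{secaux}

Throughout this section $\Phi$ is a finite nonempty subset of $F\setminus K$, and $k$ is an upper bound for the orders of its elements. For $\phi\in\Phi$ let $\psi_\phi$ be the one among $\phi,\phi',\phi'',\ldots$ that has order exactly $k$. We put
$$u_j=y_{k+1+j}\qquad (j\geq 1).$$
For a multi-index $l=(l_1,l_2,\ldots)$ we write $|l|=\sum l_j$ and $w(l)=\sum jl_j$. We call $w(l)$ the {\it weight} of the monomial $u^l$.

The first lemma says that passing from the derivatives of $y_0$ to those of $\phi$ is a triangular change of variables. Moreover, the degrees of its coefficients are controlled by the loss of weight.

\begin{lemma} \label{triangular}
There are a nonzero $b\in K[y_0,\ldots,y_k]$ and an integer $e\geq 1$ such that for all $\phi\in\Phi$ and all $j\geq 1$
$$\frac{\psi_\phi^{(j+1)}}{\sigma_\phi}=u_j+\sum_{w(l)<j}\frac{C_{\phi,j,l}}{b^{\,j-w(l)}}\,u^l,$$
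where $C_{\phi,j,l}\in K[y_0,\ldots,y_{k+1}]$ has degree at most $e(j-w(l))$.
\end{lemma}

\noindent
\pr Write $\psi=\psi_\phi$ and $\sigma=\sigma_\phi$. For $R\in F_{k+1}$ we have
$$R'=D_0R+u_1\frac{\partial R}{\partial y_{k+1}},$$
where $D_0$ is the derivation of $F_{k+1}$ that agrees with differentiation on $K$ and on $y_0,\ldots,y_k$, and that sends $y_{k+1}$ to $0$. Also $u_j'=u_{j+1}$. So differentiation raises weights in $F_{k+1}[u_1,u_2,\ldots]$ by at most one. Starting from (\ref{chain}), induction shows that $\psi^{(j+1)}-\sigma u_j$ contains only monomials of weight less than $j$.

It remains to bound the coefficients. By (\ref{chain}) there is a nonzero $B\in K[y_0,\ldots,y_k]$ such that $B\psi'$ and $B/\sigma$ are polynomials for all $\phi\in\Phi$. Let $d\geq 1$ bound their degrees and that of $B$. For integers $a\geq 0$ put
$$L_a=\{C/B^a\ :\ C\in K[y_0,\ldots,y_{k+1}],\ \deg C\leq ad\}.$$
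Then $L_a\subset L_{a+1}$ and $L_aL_{a'}\subset L_{a+a'}$. Since $D_0$ does not raise the degree of a polynomial, it maps $L_a$ into $L_{a+1}$. Since $B$ does not contain $y_{k+1}$, the operator $\partial/\partial y_{k+1}$ maps $L_a$ into itself.

Let $W_p$ be the sum of the spaces $L_au^l$ with $a+w(l)\leq p$. By the above, differentiation maps $W_p$ into $W_{p+1}$. As $\psi'$ and $1/\sigma$ lie in $L_1$, we get $\psi^{(j+1)}/\sigma\in W_{j+2}$. Thus, if $a=j-w(l)\geq 1$, the coefficient of $u^l$ lies in $L_{a+2}\subset L_{3a}$. We can take $b=B^3$ and $e=3d$.
$\square$
\vskip.3cm

Next we show that most monomials have about the same degree $N$ in the $u_j$, and that their loss of weight is much smaller than $N$.

\begin{lemma} \label{count}
Let $s,e\geq 1$ be integers and let $\eta>0$. There are positive integers $n,m,N$ with the following property. Among the pairs $(\beta,l)\in\N_0^s\times\N_0^n$ with
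\begin{equation} \label{simplex}
|\beta|/e+w(l)\leq m,
\end{equation}
the proportion of those that violate
\begin{equation} \label{good}
m-w(l)+\bigl|\,|l|-N\bigr|\leq\eta N
\end{equation}
is less than $\eta$.
\end{lemma}

\noindent
\pr Put $p=n+s+1$ and $H=1+\frac12+\cdots+\frac1n$. Let $x$ be uniformly distributed in the simplex $x_i\geq 0$, $x_1+\cdots+x_{n+s}\leq 1$. Its moments are
$$E(x_i)=\frac1p,\qquad E(x_i^2)=\frac{2}{p(p+1)},\qquad E(x_ix_j)=\frac{1}{p(p+1)}\quad(i\neq j).$$
So the variances are at most $1/p^2$ and the covariances are negative. Consider
$$X=\sum_{j=1}^n\frac{x_j}{j},\qquad Y=1-\sum_{j=1}^n x_j\geq 0.$$
Then $X$ has mean $H/p$ and variance at most $2/p^2$, and $Y$ has mean $(s+1)/p$. Hence $Y+|X-H/p|$ has mean at most $(s+3)/p$. By Markov's inequality the probability that
\begin{equation} \label{event}
Y+|X-H/p|<\frac{\eta H}{2p}
\end{equation}
fails is at most $2(s+3)/(\eta H)$. Since the harmonic series diverges, we can fix $n$ such that this is less than $\eta$.

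To a pair with (\ref{simplex}) we attach the point with $x_j=jl_j/m$ for $j\leq n$ and $x_{n+i}=\beta_i/(em)$. As $m\to\infty$ these points become equidistributed in the simplex. So for large $m$ the proportion of them violating (\ref{event}) is less than $\eta$. At such a point $X=|l|/m$ and $Y=(m-w(l))/m$. With $N=\lceil mH/p\rceil$, inequality (\ref{event}) therefore bounds the left side of (\ref{good}) by $\eta N/2+1$. For large $m$ this is at most $\eta N$.
$\square$

\begin{prop} \label{aux}
Let $b$ and $e$ be as in Lemma \ref{triangular}, and let $0<\eta\leq 1/|\Phi|$. Choose $n,m,N$ by Lemma \ref{count} with $s=k+2$. Then there is a nonzero $G\in F$ such that for every $\phi\in\Phi$
\begin{equation} \label{expansion}
G\,\sigma_\phi^N=\sum_{(\beta,l)}\kappa_{\phi,\beta,l}\;y^\beta\,b^{\,w(l)-m}\,\sigma_\phi^{N-|l|}\prod_{j=1}^n\bigl(\psi_\phi^{(j+1)}\bigr)^{l_j}.
\end{equation}
Here $\kappa_{\phi,\beta,l}\in K$, $y^\beta$ is a monomial in $y_0,\ldots,y_{k+1}$, and the sum runs over the pairs that satisfy both (\ref{simplex}) and (\ref{good}).
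\end{prop}

\noindent
\pr Put $U_j=b^ju_j$ and $V_{\phi,j}=b^j\psi_\phi^{(j+1)}/\sigma_\phi$. The elements $y_0,\ldots,y_{k+1}$, $U_1,\ldots,U_n$ generate a polynomial ring $\cal R$ over $K$. We give $y_i$ the degree $1/e$ and $U_j$ the degree $j$. Let ${\cal R}_m$ be the $K$-vector space of elements of degree at most $m$. Its dimension is the number of pairs with (\ref{simplex}).

By Lemma \ref{triangular},
$$V_{\phi,j}=U_j+\sum_{w(l)<j}C_{\phi,j,l}\,U^l.$$
This has degree at most $j$, and no $U_i$ with $i\geq j$ occurs in the sum. So for fixed $\phi$ the monomials $y^\beta V_\phi^l$ with (\ref{simplex}) lie in ${\cal R}_m$ and are linearly independent. Hence they form a basis of ${\cal R}_m$.

Those that also satisfy (\ref{good}) span a subspace of codimension less than $\eta\dim{\cal R}_m$. Since $\eta|\Phi|\leq 1$, these $|\Phi|$ subspaces have a common element $Q_0\neq 0$. Put $G=Q_0/b^m$. Expanding $Q_0$ in the basis that belongs to $\phi$ gives (\ref{expansion}).
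$\square$

\section{An inequality for separants} \label{secsep}

For a finite nonempty set $\Phi\subset F\setminus K$ and $|v|\leq r$ we put
$$\lambda_\Phi(v)=\max_{\phi\in\Phi}\ \log\frac{|\sigma_\phi[f]|_v}{\max(1,|\phi[f]|_v)^2}.$$
All our results are consequences of the following inequality.

\begin{theo} \label{sep}
Let $\eps>0$. For almost all $f$ we have
$$\int\lambda_\Phi\,d\mu_r\leq\eps T(r,f)+S(r,f).$$
\end{theo}

\noindent
\pr Since $\sigma_{1/\phi}=-\sigma_\phi/\phi^2$, the elements $\phi$ and $1/\phi$ give the same term in $\lambda_\Phi$. So we may assume that $\Phi$ is closed under taking reciprocals. Then for each $v$ there is a $\phi\in\Phi$ with
$$|\phi|_v\leq 1\quad\text{and}\quad\lambda_\Phi(v)=\log|\sigma_\phi|_v.$$
(We ignore the finitely many zeros and poles on the circle.) With $k$, $b$ and $e$ from Section \ref{secaux} put
$$h(v)=e\sum_{i=0}^{k+1}\log^+|y_i|_v+\log^+|1/b|_v+\sum_{\phi\in\Phi}\bigl|\log|\sigma_\phi|_v\bigr|.$$
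By (\ref{basic}) and (\ref{jensen}) we have $\int h\,d\mu_r\leq CT(r,f)+S(r,f)$, where $C>0$ depends only on $\Phi$. We now choose $\eta=\min(\eps/C,\,1/|\Phi|)$ and take $G$ from Proposition \ref{aux}. For almost all $f$ we have $G[f]\not\equiv 0$.

Fix $v$, choose $\phi$ as above, and consider one term of (\ref{expansion}). By (\ref{simplex}) and (\ref{good}) we have $|\beta|\leq e\eta N$, and both $m-w(l)$ and $\bigl|N-|l|\bigr|$ lie between $0$ and $\eta N$. Hence
$$\log\bigl|y^\beta\,b^{\,w(l)-m}\,\sigma_\phi^{N-|l|}\bigr|_v\leq\eta N h(v).$$
The factors $\psi_\phi^{(j+1)}$ are derivatives $\phi^{(i)}$ with $1\leq i\leq k+n+1$, and there are at most $m$ of them. If $|v|<r$, then $\phi$ is holomorphic at $v$, so $|\phi^{(i)}|_v\leq 1$. If $|v|=r$, then $|\phi^{(i)}|_v\leq|\phi^{(i)}/\phi|_v$. It follows that
\begin{equation} \label{pointwise}
\log|G|_v+N\lambda_\Phi(v)\leq\eta Nh(v)+\sum_{\kappa}\log^+|\kappa|_v+\rho(v).
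\end{equation}
Here $\kappa$ runs over all nonzero coefficients $\kappa_{\phi,\beta,l}$. The term $\rho(v)$ is zero in the open disk, and on the circle
$$\rho(v)=\log\dim{\cal R}_m+m\sum_{\phi\in\Phi}\sum_{i=1}^{k+n+1}\log^+\bigl|\phi^{(i)}/\phi\bigr|_v.$$

We integrate (\ref{pointwise}). The first term gives $O(1)$ by (\ref{jensen}). The last two terms give $S(r,f)$ by admissibility and (\ref{basic}). Dividing by $N$ proves the theorem.
$\square$

\section{The common zeros of a system} \label{seczeros}

Our next aim is to find a set $\Phi$ for which $\lambda_\Phi\geq c-1$ at the $\cal A$-points. It is easier to produce large Jacobians than large separants, so we first show how to pass from one to the other.

\begin{lemma} \label{jacobian}
Let $\phi_0,\ldots,\phi_n\in F_n$ have the Jacobian $J=\det(\partial\phi_i/\partial y_j)\neq 0$. There is a finite set $\Psi\subset F\setminus K$ with the following property for almost all $f$. If all $\phi_i[f]$ are holomorphic at $z_0$, then for some $\psi\in\Psi$ the function $\psi[f]$ is holomorphic at $z_0$ and
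$$\ord_{z_0}\sigma_\psi[f]\leq\frac{\ord_{z_0}J[f]}{n+1}.$$
\end{lemma}

\noindent
\pr We use the formal differentials $d\phi=\sum_j(\partial\phi/\partial y_j)\,dy_j$, and we define
$$D\Bigl(\sum c_j\,dy_j\Bigr)=\sum\bigl(c_j'\,dy_j+c_j\,dy_{j+1}\bigr).$$
The chain rule gives $D(a\,d\phi)=a'\,d\phi+a\,d(\phi')$.

Apply Gaussian elimination to the rows $d\phi_0,\ldots,d\phi_n$. That is, choose a row $\omega_n$ in which $dy_n$ occurs and use it to remove $dy_n$ from the other rows. Then treat $dy_{n-1}$ in the remaining rows in the same way, and so on. Since $J\neq 0$, this never gets stuck. It can be done in at most $(n+1)!$ ways. Each of them gives forms
$$\omega_j=\sum_i a_{ji}\,d\phi_i=s_j\,dy_j+(\text{terms in }dy_0,\ldots,dy_{j-1})$$
with $a_{ji},s_j\in F_n$ and $s_0\cdots s_n=\pm J$.

Put $p=2n+1$ and
$$\psi_j=\sum_i\sum_{t=0}^{n}\binom pt a_{ji}^{(t)}\phi_i^{(p-t)}.$$
We compare $d\psi_j$ with
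$$D^p\omega_j=\sum_i\sum_{t=0}^{p}\binom pt a_{ji}^{(t)}\,d\bigl(\phi_i^{(p-t)}\bigr)=s_j\,dy_{j+p}+(\text{lower terms}).$$
The difference is a linear combination of the $d(a_{ji}^{(t)})$ with $t\leq n$ and the $d(\phi_i^{(p-t)})$ with $t>n$. These involve only $dy_0,\ldots,dy_{2n}$. As $j+p>2n$, the element $\psi_j$ has order $j+p$ and separant $s_j$. Let $\Psi$ consist of all $\psi_j$ from all ways of carrying out the elimination.

Given $f$ and $z_0$, we choose at each step a pivot that has the smallest order at $z_0$. Then all multipliers are holomorphic at $z_0$, and hence so are all $a_{ji}$ and all $\psi_j$. The orders of $s_0,\ldots,s_n$ at $z_0$ add up to that of $J$. So one of the $\psi_j$ has the required property.
$\square$

\begin{lemma} \label{regular}
Let $c\geq 2$ and $A_1,\ldots,A_c\in K[y_0,\ldots,y_k]$. There is a finite set $\Psi\subset F\setminus K$ with the following property for almost all $f$. Suppose that $z_0$ is not a pole of $f$ or of a coefficient of the $A_i$, that all $A_i[f]$ vanish at $z_0$, and that the matrix $\bigl((\partial A_i/\partial y_j)[f](z_0)\bigr)$ has rank $c$. Then for some $\psi\in\Psi$ the function $\psi[f]$ is holomorphic at $z_0$, while $\sigma_\psi[f]$ has a pole of order at least $c-1$ there.
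\end{lemma}

\noindent
\pr We may assume $A_1\notin K$, since otherwise there is no such $z_0$. Let $\nu\geq 1$ be the multiplicity of the zero of $A_1[f]$ at $z_0$, and put $\nu_0=(k+2)(c-1)$. We will apply Lemma \ref{jacobian} to one of finitely many tuples, and the list of these tuples does not depend on $f$ or $z_0$. We take $\Psi$ to be the union of the corresponding sets.

{\it Case 1: $\nu>\nu_0$.} The element $\phi=A_1/A_1'\in F_{k+1}$ vanishes at $z_0$. Choose $j$ such that $\partial A_1/\partial y_j$ does not vanish at $z_0$. Then
$$\frac{\partial\phi}{\partial y_j}=\frac{1}{A_1'}\Bigl(\frac{\partial A_1}{\partial y_j}-\phi\,\frac{\partial A_1'}{\partial y_j}\Bigr)$$
has a pole of order $\nu-1\geq(k+2)(c-1)$ at $z_0$. This is the Jacobian of the tuple obtained from $y_0,\ldots,y_{k+1}$ by replacing $y_j$ with $\phi$. Lemma \ref{jacobian} with $n=k+1$ gives the claim.

{\it Case 2: $\nu\leq\nu_0$.} Now $\tau=A_1^{(\nu-1)}$ has a simple zero at $z_0$. Put
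$$k_0=k+\nu_0,\qquad M=c(k_0+1),\qquad n=k_0+M.$$
Let $\delta$ be the derivation $\delta R=R'/\tau'$, so that $\delta\tau=1$, and define
$$B_i=\sum_{t=0}^M\frac{(-\tau)^t}{t!}\,\delta^tA_i\ \in F_n.$$
Only powers of $\tau'$ occur as denominators. So the $\delta^tA_i$, the $B_i$ and their partial derivatives are holomorphic at $z_0$. Applying $\delta$ gives a telescoping sum:
$$\delta B_i=\frac{(-\tau)^M}{M!}\,\delta^{M+1}A_i.$$
Since $B_i$ vanishes at $z_0$, it therefore vanishes there to order at least $M+1$. Hence $\phi_i=B_i/\tau^M$ is holomorphic at $z_0$. The coefficients of
$$\tau^M d\phi_i=dB_i-M\,\frac{B_i}{\tau}\,d\tau$$
are holomorphic at $z_0$ as well. Their values at $z_0$ are those of the coefficients of $dA_i-(\delta A_i)\,d\tau$.

These $c$ rows differ from the rows $dA_i$ by a matrix of rank at most one. So they have a minor of size $c-1$ that does not vanish at $z_0$. In the tuple $y_0,\ldots,y_n$ we replace the variables belonging to the columns of this minor by the $\phi_i$ belonging to its rows. The Jacobian of the new tuple has a pole of order $(c-1)M$ at $z_0$.

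Since $M>(c-2)(k_0+1)$, we have $(c-1)M/(n+1)>c-2$. Lemma \ref{jacobian} thus gives a $\psi$ that is holomorphic at $z_0$ and whose separant has a pole of order greater than $c-2$.
$\square$
\vskip.3cm

Finally we remove the assumption on the rank. We call a subset of $\C$ {\it negligible} if it is contained in the set of zeros and poles of finitely many nonzero elements of $K$. The counting function of such a set is $S(r,f)$ for every admissible $f$.

\begin{prop} \label{points}
Let $\cal A$ be a system of codimension at least $c\geq 2$. There are a finite set $\Psi\subset F\setminus K$ and a negligible set $E$ such that, for almost all $f$, the conclusion of Lemma \ref{regular} holds at every $\cal A$-point $z_0\notin E$ of $f$.
\end{prop}

\noindent
\pr Let $I$ be the ideal generated by $\cal A$ in $K[y_0,\ldots,y_k]$. Any given element of $I$ vanishes at all $\cal A$-points outside a negligible set that does not depend on $f$. So the assertion depends only on $I$, and it is trivial if $1\in I$. By Noetherian induction we may assume that it holds for all strictly larger ideals. Note that these also have codimension at least $c$.

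If $I$ is not prime, take $G_1,G_2\notin I$ with $G_1G_2\in I$. Outside a negligible set, every $\cal A$-point is a zero of $G_1[f]$ or of $G_2[f]$. So the assertion follows from those for $I+(G_1)$ and $I+(G_2)$.

If $I$ is prime, its height is at least $c$. As the characteristic is zero, the Jacobian criterion \cite[Section 16.6]{Ei} gives $A_1,\ldots,A_c\in I$ and a $c\times c$ minor $\Delta$ of $(\partial A_i/\partial y_j)$ with $\Delta\notin I$. Outside a negligible set, Lemma \ref{regular} covers the $\cal A$-points at which $\Delta[f]$ does not vanish. The assertion for $I+(\Delta)$ covers the others.
$\square$

\section{The end of the proof} \label{secend}

We prove one inequality that contains Theorems \ref{main} and \ref{smt}. Suppose we are given finitely many systems ${\cal A}_i$ (possibly none) of codimension at least $c_i\geq 2$, and differential polynomials $P_1,\ldots,P_q\notin K$ with $q\geq 1$. For $z\in\C$ let $\gamma(z)$ be the largest of the following numbers:
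\begin{itemize}
\item $0$,
\item $c_i-1$, for those $i$ for which $z$ is an ${\cal A}_i$-point of $f$,
\item $\ord_z\bigl(P_j[f]/\sigma_{P_j}[f]\bigr)-1$, for $j=1,\ldots,q$.
\end{itemize}
Let $N_\gamma(r)$ be the counting function in which each $z$ is counted $\gamma(z)$ times, and put
$$I(r)=\frac1{2\pi}\int_0^{2\pi}\log\max_j\Bigl|\frac{\sigma_{P_j}[f]}{P_j[f]}(r{\rm e}^{it})\Bigr|\,dt.$$
Note that the integrand contains $\log$ and not $\log^+$.

\begin{theo} \label{general}
Let $\eps>0$. For almost all $f$ we have
$$N_\gamma(r)+I(r)\leq N(r,f)+\Nb(r,f)+\eps T(r,f)+S(r,f).$$
\end{theo}

\noindent
\pr Let ${\cal P}=\{y_0,P_1,\ldots,P_q\}$. With the constants from (\ref{basic}), choose a positive integer $M\geq\frac4\eps\sum_{P\in\cal P}C_P$. Let $\Phi$ consist of the sets $\Psi$ that Proposition \ref{points} gives for the ${\cal A}_i$, together with the elements
$$P,\qquad \frac{P}{P'},\qquad \frac{(P')^\nu}{P^{\nu-1}}\qquad\quad(P\in{\cal P},\ \nu\in{\mathbb Z},\ 0<|\nu|\leq M).$$
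By (\ref{chain}) the separants of these three elements are
$$\sigma_P,\qquad -\frac{P\sigma_P}{(P')^2},\qquad \nu\Bigl(\frac{P'}{P}\Bigr)^{\nu-1}\sigma_P.$$

On the circle the element $P/P'$ gives
$$\lambda_\Phi\geq\log|\sigma_P/P|-2\log^+|P'/P|.$$
So by (\ref{basic}) the circle contributes at least $I(r)-S(r,f)$ to $\int\lambda_\Phi\,d\mu_r$.

Now let $|z|<r$, $P\in\cal P$ and $\nu=\ord_zP$. We use the first of the three elements if $\nu=0$, the second if $|\nu|>M$, and the third otherwise. In each case the chosen element is holomorphic at $z$. We obtain for $\lambda_\Phi(z)-\ord_z(P/\sigma_P)$ the lower bounds $0$, $-2$ and $-1$, respectively. So in all cases
\begin{equation} \label{local}
\lambda_\Phi(z)\geq\ord_z(P/\sigma_P)-1-\frac{|\ord_zP|}{M}.
\end{equation}
At a pole of $f$ of multiplicity $p$, this gives $\lambda_\Phi(z)\geq-(p+1)-p/M$ when $P=y_0$. At all other points $\lambda_\Phi(z)\geq 0$, because $y_0\in\Phi$. Finally, Proposition \ref{points} gives $\lambda_\Phi(z)\geq c_i-1$ at the ${\cal A}_i$-points outside a negligible set $E$.

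Let $\chi(z)$ be $p+1$ at a pole of $f$ of multiplicity $p$, and $0$ elsewhere. For $z\notin E$ the above estimates together say
$$\lambda_\Phi(z)\geq\gamma(z)-\chi(z)-\frac1M\sum_{P\in\cal P}|\ord_zP|.$$
For $z\in E$ the same holds after subtracting the constant $\max c_i$ on the right. So the open disk contributes at least
$$N_\gamma(r)-N(r,f)-\Nb(r,f)-\frac2M\sum_{P\in\cal P}T(r,P)-S(r,f).$$
By the choice of $M$, the term with the sum is at most $\frac\eps2T(r,f)+S(r,f)$. Theorem \ref{sep}, applied with $\eps/2$, finishes the proof.
$\square$
\vskip.3cm

\noindent
{\it Proof of Theorem \ref{main}.} Apply Theorem \ref{general} with the one system $\cal A$, with $q=1$ and with $P_1=y_0$. Then $N_\gamma(r)\geq(c-1)\Nb(r,{\cal A},f)$ and $I(r)\geq-m(r,f)$.
$\square$
\vskip.3cm

\noindent
{\it Proof of Theorem \ref{smt}.} Apply Theorem \ref{general} with no systems, $P_1=P$ and $P_2=y_0$. Write $g=\sigma_P[f]/P[f]$. Then $N_\gamma(r)\geq N(r,g)-\Nb(r,g)$. Since
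$$\log\max(|g|,1/|f|)\geq\log^+|g|-\log^+|f|,$$
we also have $I(r)\geq m(r,g)-m(r,f)$. The claim follows from $T(r,g)=T(r,1/g)+O(1)$.
$\square$

\begin{rem} \rm
a) Let $P\notin K$ be squarefree. By (\ref{chain}) no irreducible differential polynomial divides its own derivative, so $P$ and $P'$ are coprime. Hence, for almost all $f$, the multiple zeros of $P[f]$ away from the poles of $f$ have reduced counting function at most $(2+\eps)T(r,f)+S(r,f)$, however large the order and the degree of $P$ are.

b) With $q=1$ and $P_1=y_k$, Theorem \ref{general} and Jensen's formula give
$$(k-1)\Nb(r,f)\leq\Nb\bigl(r,1/f^{(k)}\bigr)+\eps T(r,f)+S(r,f)$$
for almost all $f$. This is the inequality of Gol'dberg's conjecture, with the zeros counted only once. Yamanoi \cite{Ya2} proved the conjecture, in which they are counted with multiplicity, for all transcendental $f$. Because of the exceptional equation, our inequality does not contain his theorem.
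\end{rem}

\section{Shared values} \label{secshared}

In the next two proofs we show that every solution of the given problem violates the inequality of Theorem \ref{general} for suitable fixed data. All solutions then satisfy the exceptional equation that belongs to these data.
\vskip.3cm

\noindent
{\it Proof of Theorem \ref{values}.} Choose $k\geq 1$ such that all $B_j$ lie in $K[y_0,\ldots,y_k]$. We take $P_j=y_0-a_j$ and the systems
$$\{B_j,\ P_j,\ P_j',\ \ldots,\ P_j^{(\nu-1)}\},$$
where $1\leq\nu\leq k$ if $\theta_j=1$, and $\nu=1$ if $\theta_j=\frac12$. The polynomials $P_j,\ldots,P_j^{(\nu-1)}$ generate a prime ideal of height $\nu$, and by our assumptions it does not contain $B_j$. So the system has codimension at least $\nu+1$.

Let $z$ be a zero of $f-a_j$ of multiplicity $\nu$. We always have $\gamma(z)\geq\nu-1$. We claim that $\gamma(z)\geq\theta_j\nu$ outside a negligible set. If $\theta_j=\frac12$, this follows from $\gamma(z)\geq\nu-1$ for $\nu\geq 2$, and from the system for $\nu=1$. If $\theta_j=1$, it follows from the systems for $\nu\leq k$. For $\nu>k$ the point $z$ is either a pole of $a_j$ or of a coefficient of $B_j$, or else $B_j[a_j](z)=B_j[f](z)=0$. Since $B_j[a_j]\not\equiv 0$, these points form a negligible set.

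If $z$ is a zero of both $f-a_i$ and $f-a_j$, the smaller multiplicity is at most $\ord_z(a_i-a_j)$. Therefore
$$N_\gamma(r)\geq\sum_j\theta_jN\Bigl(r,\frac1{f-a_j}\Bigr)-S(r,f).$$
At a point of the circle, let $a_i$ be the target closest to $f$. Then $|f-a_j|\geq|a_i-a_j|/2$ for all $j\neq i$. This gives
$$I(r)\geq\sum_jm\Bigl(r,\frac1{f-a_j}\Bigr)-m(r,f)-S(r,f).$$
By the first main theorem, the inequality of Theorem \ref{general} would imply
$$(\theta_1+\cdots+\theta_q)\,T(r,f)\leq T(r,f)+\Nb(r,f)+\eps T(r,f)+S(r,f).$$
This is false if $\eps<\sum\theta_j-2$. For entire $f$ it is false if $\eps<\sum\theta_j-1$.
$\square$
\vskip.3cm

\noindent
{\it Proof of Theorem \ref{mixed}.} Let $K=\C$, and in case (ii) put $b=a$. We take $P_1=y_0-a$, $P_2=y_k-b$, $\eps=\frac18$ and $M=8k(k+1)$. Write $g_1=f-a$ and $g_2=f^{(k)}-b$. First we choose systems for which
\begin{equation} \label{gain}
N_\gamma(r)\geq\frac12N(r,1/g_1)+\Bigl(1-\frac kM\Bigr)N(r,1/g_2).
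\end{equation}

In case (i) we take
$$\Bigl\{P_1,\ \prod_{s\in S_a}(y_k-s)\Bigr\}\quad\text{and}\quad\Bigl\{P_2,\ldots,P_2^{(\nu-1)},\ \prod_{s\in S_b}(y_0-s)\Bigr\}\quad(1\leq\nu\leq M).$$
They have codimension at least $2$ and $\nu+1$, respectively. At a zero of $g_1$ of multiplicity $\mu$ we get $\gamma\geq\max(1,\mu-1)\geq\mu/2$. At a zero of $g_2$ of multiplicity $\nu$ we get $\gamma\geq\nu$ if $\nu\leq M$, and $\gamma\geq\nu-1\geq(1-1/M)\nu$ otherwise. As $b\notin S_a$, the functions $g_1$ and $g_2$ have no common zero. This proves (\ref{gain}).

In case (ii) we take
$$\{P_1,\ldots,P_1^{(\mu-1)},\ y_j-a,\ P_2,\ldots,P_2^{(\nu-1)}\}\quad(1\leq\mu\leq j,\ 1\leq\nu\leq M),$$
of codimension $\mu+\nu+1$. Now $g_1$ and $g_2$ have the same zeros. Let $\mu$ and $\nu$ be their multiplicities at one of them. Since $f^{(j)}=a\neq 0$ there, we have $\mu\leq j$. So $\gamma\geq\mu+\nu$ if $\nu\leq M$. Otherwise $\gamma\geq\nu-1\geq\mu+\nu-k\geq\mu+(1-k/M)\nu$. Again (\ref{gain}) follows.

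Next we estimate $I(r)$. From $b=(f^{(k)}/g_1)g_1-g_2$ we get
$$|b|\leq\bigl(1+|f^{(k)}/g_1|\bigr)\max(|g_1|,|g_2|).$$
Since $b\neq 0$, this gives $\log\max(|g_1|,|g_2|)\geq\log^+|g_1|-\log^+|f^{(k)}/g_1|-O(1)$. Subtracting $\log|g_1g_2|$ yields
$$\log\max\Bigl(\frac1{|g_1|},\frac1{|g_2|}\Bigr)\geq\log^+\frac1{|g_1|}+\log\frac1{|g_2|}-\log^+\Bigl|\frac{f^{(k)}}{g_1}\Bigr|-O(1).$$
By Jensen's formula and the lemma on the logarithmic derivative,
$$I(r)\geq m(r,1/g_1)+N(r,f^{(k)})-N(r,1/g_2)-S(r,f).$$

We add this to (\ref{gain}) and use $N(r,1/g_2)\leq(k+1)T(r,f)+S(r,f)$. The result is
$$N_\gamma(r)+I(r)\geq N(r,f^{(k)})+\frac38\,T(r,f)-S(r,f).$$
As $N(r,f^{(k)})\geq N(r,f)+\Nb(r,f)$, this violates the inequality of Theorem \ref{general}.
$\square$

\begin{ex} \label{sharp} \rm
Let $K=\C$ and $h=1/\Gamma$. By H\"older's theorem \cite{Ho}, the entire function $h$ satisfies no algebraic differential equation. For each $f$ below, $h$ or $(h')^2$ is a rational function of $f$ and $f'$. So none of these $f$ satisfies an algebraic differential equation either.

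a) Let $w\in\C$ not be a critical value of the Weierstrass function $\wp$, and put $f=1/(\wp(h)-w)$. There are four finite values $a_j$ with $f=a_j\Rightarrow f'=0$. For ${\cal A}=\{\prod(y_0-a_j),\,y_1\}$, Nevanlinna's second main theorem gives $\Nb(r,{\cal A},f)\geq 2T(r,f)-S(r,f)$.

b) The entire function $f=\cos h$ satisfies $f=\pm1\Rightarrow f'=0$. For ${\cal A}=\{y_0^2-1,\,y_1\}$ we get in the same way $\Nb(r,{\cal A},f)\geq T(r,f)-S(r,f)$.

c) Let $(w_1,w_2)$ be a nonzero solution of the linear system $w_1'=w_2$, $w_2'=h(w_2-w_1)$. Then $f=w_1/w_2$ is meromorphic in $\C$ and $f'=1+hf(f-1)$. So $f=0\Rightarrow f'=1$ and $f=1\Rightarrow f'=1$.

d) The solutions of $f'=1+hf$ are entire and satisfy $f=0\Rightarrow f'=1$.

By a) and b), Theorem \ref{main} is sharp for $c=2$, both for meromorphic and for entire functions. In a) and c) we have $\sum\theta_j=2$, and in b) and d) we have $\sum\theta_j=1$. So none of the four numbers mentioned after Theorem \ref{values} can be lowered.
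\end{ex}

\begin{ex} \label{necessary} \rm
Let $f$ be any admissible solution of an equation $R[f]\equiv 0$ with $R\neq 0$. Choose distinct constants $a_1,\ldots,a_q$ such that no $y_0-a_j$ divides $R$. Then $A=\prod(y_0-a_j)$ and $B=A+R$ are coprime, and
$$\Nb(r,\{A,B\},f)\geq(q-2)T(r,f)-S(r,f).$$
So the exceptional equation in Theorem \ref{main} is necessary. Together with Theorem \ref{values}, this also gives a characterization. An admissible $f$ satisfies a nontrivial algebraic differential equation over $K$ if and only if there are five values $a_j$ and differential polynomials $B_j$, not divisible by $y_0-a_j$, such that $f=a_j\Rightarrow B_j[f]=0$.
\end{ex}

\end{document}
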